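\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

\title{On the optimal contraction of the posterior distribution\\ for nonlinear PDE inverse problems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

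\begin{document}
\maketitle

\begin{abstract}
We study the Bayesian recovery of a bounded PDE coefficient of Sobolev regularity $\beta$, with a Whittle--Mat\'ern prior and a forward map that smooths by $k$ orders. Fan and Jin recently obtained suboptimal contraction rates for ground truths outside the reproducing kernel Hilbert space of the prior. We obtain the rate $N^{-(\beta+k)/(2\beta+2k+d)}$ for the PDE solution and, under a stability estimate in a negative norm, the minimax rate $N^{-\beta/(2\beta+2k+d)}$ for the coefficient. There are no logarithmic factors. The prior need not be shrunk, truncated or conditioned: a fixed Gaussian prior of matching regularity attains these rates, and a prior with a random amplitude attains them without knowledge of $\beta$. The growth condition on local Lipschitz constants is replaced by a global energy estimate. We apply the results to Darcy flow and to inverse potential problems for elliptic and subdiffusion equations. For the potential problems every $\beta>0$ is allowed, so the coefficient may be discontinuous.
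\end{abstract}

\section{Introduction}

A coefficient in a partial differential equation (PDE) often has to be inferred from $N$ noisy point values of the solution. In the Bayesian approach \cite{Stuart}, one usually writes the coefficient as $f=\varphi\circ F$ with a link function $\varphi$ and models $F$ by a Gaussian process. The procedure is judged by how fast the posterior distribution concentrates around the ground truth $f_0=\varphi\circ F_0$. For direct and linear problems this rate is well understood \cite{vdVvZ,KvdVvZ,GvdV}. In particular, a fixed Gaussian prior whose sample paths are as smooth as the truth is rate optimal.

Less is known for nonlinear problems, where the constants in the forward and stability estimates grow with a Sobolev norm of $F$. Vollmer \cite{Vollmer} proved consistency with suboptimal rates for an elliptic problem. Monard, Nickl and Paternain \cite{MNP} controlled the constants by multiplying the Gaussian process by a negative power of $N$, which confines the posterior to a Sobolev ball. This shrinkage underlies most later work; see \cite{GN,Kekkonen,Nickl,ZJM} and, more recently, \cite{SS}. It gives the optimal rate for the PDE solution when $F_0$ lies in the reproducing kernel Hilbert space (RKHS) $H^\alpha$ of the prior.

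Fan and Jin \cite{FJ} treated a ground truth $F_0\in H^\beta$ with $\beta<\alpha-\frac d2$. They assume that the forward map is Lipschitz in the dual norm of $H^k$, with a constant of order $M^l$ on the $H^\beta$ ball of radius $M$. For shrunk priors, their main theorem \cite[Theorem 3.1 and Proposition A.1]{FJ} gives the rate $N^{-b}$ for the PDE solution for every $b<\min\{b_1,b_2\}$, where
\begin{equation}\label{eq:b12}
b_1=\frac{\beta+k}{2\alpha+2k},\qquad
b_2=\frac{\beta+k}{2\beta+2k+d+\frac{ld(\alpha-\beta)}{\alpha+k}}.
\end{equation}
This always falls short of the exponent $\frac{\beta+k}{2\beta+2k+d}$ of the linear theory.

Optimal rates are known for several other procedures. Randomly truncated Gaussian priors attain the optimal rate for the PDE solution up to a logarithmic factor \cite{GN}, \cite[Theorem 3.3]{FJ}. For sufficiently smooth potentials, optimal or nearly optimal rates for the coefficient hold for specially designed priors \cite{NicklBvM,ZJM} and for penalized and plug-in estimators \cite{NvdGW,Wang}. Koers, Szab\'o and van der Vaart \cite{KSV} obtained optimal and adaptive rates without shrinkage by placing the Gaussian prior on the solution or on a derivative of it, which makes the statistical model linear. To our knowledge, no optimal rate has been proved in these PDE models for a fixed Gaussian prior on $F$, even for a smooth truth.

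In this work, we remove both losses in \eqref{eq:b12}. Theorem \ref{thm:main} shows that Whittle--Mat\'ern priors contract at the rate of the linear theory whether their amplitude decreases with $N$, stays fixed or increases. In place of polynomial growth of the Lipschitz constants, it assumes that the forward map is globally Lipschitz from $L^\infty$ to $H^k$. This holds in all three models of \cite{FJ}. For the two potential problems among them, we obtain the minimax rate for the coefficient for every $\beta>0$, also adaptively (on compact subsets, if the solution vanishes on the boundary). Theorem \ref{thm:local} uses only the hypotheses of \cite{FJ}. It gives the exponent $b_2$ for a Gaussian prior, and the exponent of the linear theory for a prior conditioned on a ball.

The proof has three ingredients. First, we bound the prior mass by a volume argument in which local moments of $\varphi\circ F$ are matched with those of $f_0$. This uses all $k$ orders of smoothing even if $\beta<k$. Second, we cover the parameter set in $L^\infty$ and then cover the image of each piece in $L^2$, so that no Sobolev norm of $F$ enters the entropy bound. Third, we prove an inverse inequality for $\varphi\circ F$ that does not require $F$ to be bounded. Several of the underlying ideas come from earlier work. The Gaussian sieve is that of \cite{vdVvZ}, and increasing amplitudes were used for linear problems in \cite{KvdVvZ}. The two-stage covering is a nonlinear form of the multiplicativity of entropy numbers \cite{ET}. Linear inverse inequalities on sieves appear in \cite{Ray,KS,GvdVY}, and polynomials multiplied by bubble functions are a standard finite element tool.

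Section \ref{sec:setting} introduces the model and the priors. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:app} treats the three PDE models, and Appendix \ref{app:lower} contains the minimax lower bound.

\section{Statistical setting}\label{sec:setting}

\subsection{Statistical model and link function}

Let $\cO\subset\R^d$ be a bounded connected smooth domain and $\varrho(x)=\operatorname{dist}(x,\partial\cO)$. Function spaces are over $\cO$ unless stated otherwise, and $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and inner product. For $k\ge0$, set
$$
\|e\|_{(H^k)^*}=\sup_{\|\psi\|_{H^k}\le1}(e,\psi),\qquad
\|e\|_{H^{-k}}=\sup_{\psi\in C_c^\infty(\cO),\ \|\psi\|_{H^k}\le1}(e,\psi).
$$
The positive constants $c$ and $C$ may change from line to line. They never depend on $N$ or on the resolution $h$ introduced below.

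Fix $0<\lambda<\Lambda<\infty$ and let $\cF=\{f\in L^\infty:\lambda\le f\le\Lambda\}$. The link $\varphi:\R\to(\lambda,\Lambda)$ is a smooth bijection with a positive and bounded derivative, e.g., the logistic function. Given a forward map $G:\cF\to C(\overline\cO)$, we write $\cG(F)=G(\varphi\circ F)$, and assume that $\cG$ is Borel measurable on $C(\overline\cO)$. The data $D_N=(Y_i,X_i)_{i=1}^N$ satisfy
\begin{equation}\label{eq:model}
Y_i=\cG(F)(X_i)+\sigma W_i,\qquad i=1,\dots,N,
\end{equation}
where $\sigma>0$ is known, the $X_i$ are uniform on $\cO$, the $W_i$ are standard normal, and all these variables are independent. We denote the law of $D_N$ by $P_F^N$. The ground truth is $F_0$, and we write $f=\varphi\circ F$ and $f_0=\varphi\circ F_0$ throughout.

\subsection{Priors and posteriors}\label{ssec:priors}

For $\alpha>\frac d2$, let $F'$ be the restriction to $\overline\cO$ of the centered stationary Gaussian process with spectral density $(1+|\xi|^2)^{-\alpha}$. It is a Gaussian random element of $C(\overline\cO)$ and of $H^r$ for $r<\alpha-\frac d2$, and its RKHS is $H^\alpha$ with an equivalent norm \cite[Chapter 11]{GvdV}. We fix exponents
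\begin{equation}\label{eq:exponents}
k\ge0,\qquad 0<\beta\le\alpha,\qquad 0\le r\le\beta,\qquad r<\alpha-\tfrac d2 .
\end{equation}
It is convenient to parameterize the amplitude of the prior by a spatial resolution $h$. Let
$$
\tau_N(h)=N^{-\frac12}h^{-\alpha-k},\qquad h_N^*=N^{-\frac1{2\beta+2k+d}} .
$$
We consider two types of prior $\Pi_N$.
\begin{itemize}
\item[(D)] \emph{Deterministic amplitude.} $\Pi_N$ is the law of $\tau_N(h_N)F'$, where $h_N\ge h_N^*$ and $h_N\to0$.
\item[(R)] \emph{Random amplitude.} $\Pi_N$ is the law of $\tau_N(2^{-J})F'$, where $J$ is independent of $F'$ and $P(J=j)\propto e^{-2^{jd}}$, $j=0,1,\dots$. In this case $h_N$ denotes the power of $2$ in $[h_N^*,2h_N^*)$.
\end{itemize}
The prior (R) depends on $N$ but not on $\beta$. Weights of this kind were used for adaptation in \cite{LvdV}. In both cases we set
$$
\delta_N=h_N^{\beta+k},
$$
and denote by $\Pi_{N,M}$ the prior $\Pi_N$ conditioned on $\{\|F\|_{H^r}\le M\}$. For any of these priors $\Pi$, the posterior distribution is
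$$
\mathrm d\Pi(F\mid D_N)\propto\exp\Big(-\frac1{2\sigma^2}\sum_{i=1}^N[Y_i-\cG(F)(X_i)]^2\Big)\dd\Pi(F).
$$

\section{Main results and discussions}\label{sec:main}

All our contraction results hold with exponentially small posterior tails.

\begin{definition}\label{def:rate}
The posterior contracts at the rate $\epsilon_N$ in the loss $\ell(F)$ if for every $B>0$ there is $m>0$ such that, as $N\to\infty$,
$$
P_{F_0}^N\Big(\Pi\big(\ell(F)>m\epsilon_N\mid D_N\big)>e^{-BN\delta_N^2}\Big)\to0 .
$$
\end{definition}

We use three conditions on $G$. The first is the usual local regularity condition \cite{Nickl,FJ}, stated for the coefficient $f$. The growth of $L(M)$ is unrestricted.

\begin{condition}\label{c:local}
There holds $\sup_{f\in\cF}\|G(f)\|_{L^\infty}<\infty$, and for every $M>0$ there is $L(M)<\infty$ such that
$$
\|G(f_1)-G(f_2)\|\le L(M)\|f_1-f_2\|_{(H^k)^*},\quad\forall f_1,f_2\in\cF\ \text{ with }\|f_1\|_{H^r},\|f_2\|_{H^r}\le M.
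$$
\end{condition}

The second condition is global, but it measures the perturbation in the much stronger $L^\infty$ norm.

\begin{condition}\label{c:global}
There is $L<\infty$ such that $\|G(f_1)-G(f_2)\|_{H^k}\le L\|f_1-f_2\|_{L^\infty}$ for all $f_1,f_2\in\cF$.
\end{condition}

The third condition is needed only to recover the coefficient. The weight allows for solutions that vanish on $\partial\cO$.

\begin{condition}\label{c:stab}
There are $\gamma\ge0$ and $c_{\rm s}\ge1$ such that for every $f_2\in\cF$ there is a measurable function $\omega$ with $c_{\rm s}^{-1}\varrho^\gamma\le\omega\le c_{\rm s}$ and
$$
\|\omega(f_1-f_2)\|_{H^{-k}}\le c_{\rm s}\|G(f_1)-G(f_2)\|,\quad\forall f_1\in\cF .
$$
\end{condition}

\subsection{Contraction rates for Whittle--Mat\'ern priors}

\begin{theorem}\label{thm:main}
Let \eqref{eq:exponents} and Conditions \ref{c:local} and \ref{c:global} hold. Let $F_0\in H^\beta\cap L^\infty$, and let $\Pi_N$ be of type {\rm(D)} or {\rm(R)}.
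\begin{itemize}
\item[{\rm(i)}] The posterior contracts at the rate $h_N^{\beta+k}$ in $\|\cG(F)-\cG(F_0)\|$.
\item[{\rm(ii)}] If Condition \ref{c:stab} also holds, it contracts at the rate $h_N^\beta$ in $\|\varrho^\gamma(f-f_0)\|$, and at the rate $h_N^{\beta/(2\gamma+1)}$ in $\|f-f_0\|$.
\item[{\rm(iii)}] If moreover $\gamma=0$ and $\beta>\frac d2$, it contracts at the rate $h_N^\beta$ in $\|F-F_0\|$.
\end{itemize}
The same assertions hold for the prior $\Pi_{N,M}$ if $M$ is large enough.
\end{theorem}

The choice $h_N\asymp h_N^*$ gives the following consequence.

\begin{corollary}\label{cor:opt}
Under the hypotheses of Theorem \ref{thm:main}, the posterior contracts at the rate $N^{-\frac{\beta+k}{2\beta+2k+d}}$ in $\|\cG(F)-\cG(F_0)\|$ and, under Condition \ref{c:stab}, at the rate $N^{-\frac{\beta}{2\beta+2k+d}}$ in $\|\varrho^\gamma(f-f_0)\|$, for each of the following priors:
\begin{itemize}
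\item[{\rm(a)}] the law of $F'$ itself, if $\alpha=\beta+\frac d2$;
\item[{\rm(b)}] the law of $N^{\frac{\alpha-\beta-d/2}{2\beta+2k+d}}F'$;
\item[{\rm(c)}] the prior {\rm(R)}, which is the same for all $\beta$ allowed by \eqref{eq:exponents}.
\end{itemize}
\end{corollary}

These rates cannot be improved. The proof of this fact is standard and is given in Appendix \ref{app:lower}.

\begin{proposition}\label{prop:lower}
Let Conditions \ref{c:local} and \ref{c:stab} hold, let $\mathcal K\Subset\cO$ be a ball, and let $R>0$. Then there is $c>0$ such that
$$
\liminf_{N\to\infty}\ \inf_{\widehat f}\ \sup_{\|F_0\|_{H^\beta}+\|F_0\|_{L^\infty}\le R}P_{F_0}^N\Big(\|\widehat f-f_0\|_{L^2(\mathcal K)}\ge cN^{-\frac\beta{2\beta+2k+d}}\Big)>0,
$$
where the infimum is over all estimators. The same bound holds for estimators of $G(f_0)$ in $L^2(\cO)$, with the exponent $\frac{\beta+k}{2\beta+2k+d}$.
\end{proposition}

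\begin{remark}
For $\beta=\alpha$, the prior in Corollary \ref{cor:opt}(b) is the shrunk prior of \cite{MNP,GN}. In the regime $\beta<\alpha-\frac d2$ of \cite{FJ}, its amplitude grows with $N$. In that regime, for the law of $N^{-a}F'$ with $0\le a<\frac12$, Theorem \ref{thm:main} gives the exponent $(1-2a)b_1$, regardless of $l$. Thus the threshold $b_1$ comes from requiring the amplitude to decrease, and the threshold $b_2$ disappears under Condition \ref{c:global}.
\end{remark}

\subsection{Contraction rates without the global estimate}

Condition \ref{c:global} is not assumed in \cite{FJ}. The next result uses only the hypotheses made there. It concerns an arbitrary measurable map $\cG:H^\beta\to C(\overline\cO)$ in \eqref{eq:model}, and $F_0$ may be unbounded.

\begin{theorem}\label{thm:local}
Let $0<r=\beta<\alpha-\frac d2$ and $F_0\in H^\beta$. Suppose that $\sup_F\|\cG(F)\|_{L^\infty}<\infty$ and that for all $M>1$,
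\begin{equation}\label{eq:FJlip}
\|\cG(F_1)-\cG(F_2)\|\le L(M)\|F_1-F_2\|_{(H^k)^*}\quad\text{whenever }\|F_1\|_{H^\beta},\|F_2\|_{H^\beta}\le M.
\end{equation}
\begin{itemize}
\item[{\rm(i)}] If $L(M)\le c_LM^l$ with $l\ge0$, then for the prior {\rm(D)} with $h_N=N^{-b_2/(\beta+k)}$, the posterior contracts at the rate $N^{-b_2}$ in $\|\cG(F)-\cG(F_0)\|$.
\item[{\rm(ii)}] Let $L(\cdot)$ be arbitrary, let $\Pi_N$ be as in Corollary \ref{cor:opt}(b) or (c), and let $M$ be large enough. Then for the prior $\Pi_{N,M}$, the posterior contracts at the rate $N^{-\frac{\beta+k}{2\beta+2k+d}}$ in $\|\cG(F)-\cG(F_0)\|$. If also $\|F-F_0\|\le C\|\cG(F)-\cG(F_0)\|^\eta$ for $\|F\|_{H^\beta}\le M$, then it contracts at the rate $N^{-\frac{\eta(\beta+k)}{2\beta+2k+d}}$ in $\|F-F_0\|$.
\end{itemize}
\end{theorem}

\subsection{Contraction rates for variational Bayes}

The exponential tails in Definition \ref{def:rate} transfer each rate to approximations in the Kullback--Leibler divergence $D_{\rm KL}$.

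\begin{corollary}\label{cor:vb}
Let $\Pi$, $\ell$ and $\epsilon_N$ be a prior, a loss and a rate from Theorem \ref{thm:main} or \ref{thm:local}. Let $\widehat q$ be a data-dependent probability measure such that $D_{\rm KL}(\widehat q\,\|\,\Pi(\cdot\mid D_N))/(N\delta_N^2)$ is bounded in $P_{F_0}^N$-probability. Then $\widehat q(\ell(F)>M_N\epsilon_N)\to0$ in $P^N_{F_0}$-probability for every $M_N\to\infty$. This applies to the minimizer of the divergence over any family that contains $\Pi(\cdot\mid\cE)$, with the set $\cE$ of Lemma \ref{lem:mass}.
\end{corollary}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proofs}

Throughout this section $N$ is large, and we abbreviate $h=h_N$, $\delta=\delta_N$, $n=N\delta^2$ and $\tau=\tau_N(h)$. Then
\begin{equation}\label{eq:scales}
n\ge h^{-d},\qquad \tau=h^{\beta-\alpha}n^{-\frac12}.
\end{equation}
Let $\mu$ be the law of $\tau F'$. Its RKHS norm satisfies
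\begin{equation}\label{eq:rkhs}
\|v\|_{\mu}\asymp\sqrt n\,h^{\alpha-\beta}\|v\|_{H^\alpha}.
\end{equation}

\subsection{Preliminary results}

The first lemma is the general contraction theorem \cite[Theorem 1.3.2]{Nickl}, applied with a fixed multiple of $\delta$.

\begin{lemma}\label{lem:general}
Let $\cG$ be uniformly bounded in $L^\infty$, and let $A>0$. Suppose that for every $B'>0$ there are Borel sets $\Theta_N$ and a constant $K'$ such that for large $N$:
\begin{itemize}
\item[{\rm(C1)}] $\Pi(\|\cG(F)-\cG(F_0)\|\le A\delta)\ge e^{-An}$;
\item[{\rm(C2)}] $\Pi(\Theta_N^c)\le e^{-B'n}$;
\item[{\rm(C3)}] $\cG(\Theta_N)$ is covered by at most $e^{An}$ balls of radius $K'\delta$ in $L^2$.
\end{itemize}
Then for every $B>0$, if $B'$ and then $m$ are large enough,
\begin{equation}\label{eq:general}
P_{F_0}^N\Big(\Pi\big(F\in\Theta_N,\ \|\cG(F)-\cG(F_0)\|\le m\delta\mid D_N\big)<1-e^{-Bn}\Big)\to0.
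\end{equation}
\end{lemma}

Next we recall the entropy of Sobolev embeddings \cite[Section 3.3]{ET}, and the small ball bounds that follow from it by \cite[Theorem 1.2]{LL}. (The embedding $L^2\subset(H^k)^*$ is the adjoint of $H^k\subset L^2$ and has the same singular values.)

\begin{lemma}\label{lem:entropy}
Let $(V,W,s)$ be one of the triples
$$
(H^\alpha,C(\overline\cO),\alpha),\quad(H^\alpha,H^r,\alpha-r),\quad(H^\alpha,(H^k)^*,\alpha+k),\quad(H^k,L^2,k),\quad(L^2,(H^k)^*,k).
$$
For $0<t\le1$, the unit ball of $V$ is covered by at most $e^{Ct^{-d}}$ closed balls of radius $t^s$ in $W$. For the first three triples, $P(\|F'\|_W\le t^{s-d/2})\ge e^{-Ct^{-d}}$.
\end{lemma}

Let $\epsilon=h^{\beta-\alpha}n^{-(\alpha+k)/d}$, so that $\epsilon\le\delta$ by \eqref{eq:scales}. Define the closed, convex and symmetric subsets of $C(\overline\cO)$
\begin{equation}\label{eq:sieve}
\cZ=\{Z:\|Z\|_{L^\infty}\le h^\beta,\ \|Z\|_{H^r}\le1,\ \|Z\|_{(H^k)^*}\le\epsilon\},\qquad
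\cS=\cZ+\{v:\|v\|_{H^\alpha}\le h^{\beta-\alpha}\}.
\end{equation}

\begin{lemma}\label{lem:sieve}
There holds $\mu(\cZ)\ge e^{-Cn}$. For both types of prior and every $B>0$, there is $K\ge1$ such that $\Pi_N(F\notin K\cS)\le e^{-Bn}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:entropy} with $t=n^{-1/d}\le h$. Since $\tau t^{s-d/2}=h^{\beta-\alpha}t^s$ and $r\le\beta$, each of the three constraints defining $\cZ$ has $\mu$-probability at least $e^{-Cn}$. By the Gaussian correlation inequality \cite{Royen}, \cite[Theorem B.1.2]{Nickl}, $\mu(\cZ)$ is at least the product of these probabilities.

Let $\Phi$ be the standard normal distribution function. Borell's inequality \cite[Theorem 2.6.12]{GineNickl}, the relation \eqref{eq:rkhs} and the bound $\Phi^{-1}(e^{-Cn})\ge-\sqrt{2Cn}$ give
$$
\mu(K\cS)\ge\Phi\big(cK\sqrt n-\sqrt{2Cn}\big)\ge1-\tfrac12e^{-Bn}
$$
for large $K$. This settles type (D). For type (R), write $h=2^{-j_N}$ and note that $n\le Ch^{-d}$. Hence there is $i\in\mathbb N$, independent of $N$, with $P(J>j_N+i)\le\frac12e^{-Bn}$. For $j\le j_N+i$, we have $\tau_N(2^{-j})\le2^{i(\alpha+k)}\tau$. As $\cS$ is convex and contains $0$, it follows that $P(\tau_N(2^{-j})F'\notin2^{i(\alpha+k)}K\cS)\le\frac12e^{-Bn}$. The assertion follows after enlarging $K$.
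\end{proof}

We also need piecewise polynomials at the resolution $h$. Take a grid of cubes of side $h$, and call a cube interior if it is contained in $\cO$. Since $\cO$ is smooth, for small $h$ each point of $\cO$ is within $Ch$ of an interior cube. Attach every other cube meeting $\cO$ to a nearest interior cube, and intersect the resulting unions with $\cO$. This partitions $\cO$ into cells $Q$, whose number is of order $h^{-d}$. Each cell contains one interior cube, with center $x_Q$, lies in the ball $B(x_Q,Ch)$, and has perimeter at most $Ch^{d-1}$. We write $\|\cdot\|_Q$ and $(\cdot,\cdot)_Q$ for the norm and inner product of $L^2(Q)$.

Fix an integer $\nu\ge\max\{\alpha,k\}$. Let $\cP_h\subset L^2$ consist of the functions that are polynomials of degree at most $\nu$ on each cell, and let $\pi_h$ be the orthogonal projection onto $\cP_h$. Fix a nonzero $\chi\in C_c^\infty((-\frac14,\frac14)^d)$ with $0\le\chi\le1$, and set
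$$
\chi_Q(x)=\chi\big(\tfrac{x-x_Q}h\big),\qquad R_hp=\sum_Q\chi_Q\,p\in C_c^\infty(\cO),\quad p\in\cP_h .
$$

\begin{lemma}\label{lem:cells}
For $p\in\cP_h$, $0\le s\le\nu$, $u\in H^s$, $z\in\R^d$ and every cell $Q$, there hold
\begin{gather}
h^{\frac d2}\|p\|_{L^\infty(Q)}\asymp\|p\|_Q\asymp\|\chi_Q^{1/2}p\|_Q,\label{eq:P1}\\
\|R_hp\|_{H^s}\le Ch^{-s}\|p\|,\qquad\|u-\pi_hu\|\le Ch^s\|u\|_{H^s},\label{eq:P2}\\
\|u-\pi_hu\|_{(H^k)^*}\le Ch^k\|u\|,\label{eq:P3}\\
\|(\mathbf 1_Qp)(\cdot+z)-\mathbf 1_Qp\|_{L^1(\R^d)}\le C|z|h^{\frac d2-1}\|p\|_Q.\label{eq:P4}
\end{gather}
\end{lemma}
\begin{proof}
After rescaling by $h$, each cell lies between a fixed cube and a fixed ball. Equivalence of norms on polynomials then gives \eqref{eq:P1}, and the first bound in \eqref{eq:P2} for $s=0,\nu$. The second bound for $s=\nu$ is the Bramble--Hilbert lemma, applied to an extension of $u$ on the balls $B(x_Q,Ch)$, which have bounded overlap. Interpolation gives \eqref{eq:P2} for the remaining $s$. The identity $(u-\pi_hu,\psi)=(u,\psi-\pi_h\psi)$ yields \eqref{eq:P3}. Finally, by the perimeter bound and \eqref{eq:P1}, the total variation of $\mathbf 1_Qp$ on $\R^d$ is at most $Ch^{d/2-1}\|p\|_Q$, which implies \eqref{eq:P4}.
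\end{proof}

We will use Stein's extension operator, which is bounded on $L^\infty$ and on every $H^s$, $s\ge0$. We will also use the composition estimate \cite[Theorem 2.87]{BCD}: if $\Gamma\in C^\infty(\R)$, $\Gamma(0)=0$ and $s\ge0$, then
\begin{equation}\label{eq:moser}
\|\Gamma(u)\|_{H^s}\le C(\Gamma,s,\|u\|_{L^\infty})\|u\|_{H^s}
\end{equation}
on $\R^d$, and hence on $\cO$. The next lemma gives a smooth approximation of $F_0$ for which the local moments of the coefficient are nearly correct on every cell, including cells where $F_0$ jumps.

\begin{lemma}\label{lem:approx}
Let $F_0\in H^\beta\cap L^\infty$ and $\theta\in(0,1]$. There is $F_h\in H^\alpha$ such that
\begin{gather*}
\|F_h\|_{L^\infty}+\|F_h\|_{H^r}\le C,\qquad\|F_h\|_{H^\alpha}\le C(\theta h)^{\beta-\alpha},\\
\|\varphi(F_h)-f_0\|\le Ch^\beta,\qquad\max_Q\|\pi_h(\varphi(F_h)-f_0)\|_Q\le C\theta h^{\frac d2},
\end{gather*}
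with $C$ independent of $\theta$.
\end{lemma}
\begin{proof}
Extend $F_0$ to a compactly supported element of $H^\beta(\R^d)\cap L^\infty(\R^d)$. Then $f_0=\varphi(F_0)$ takes values in a compact interval $I\subset(\lambda,\Lambda)$, and $f_0-\varphi(0)\in H^\beta(\R^d)$ by \eqref{eq:moser}.

Let $\kappa_0$ be a real Schwartz function whose Fourier transform equals $1$ near the origin, and let $g_s$ be the centered Gaussian density with covariance $s^2I_d$. The kernel $\kappa=g_s+\kappa_0-\kappa_0*g_s$ satisfies $1-\widehat\kappa=(1-\widehat\kappa_0)(1-\widehat g_s)$, so $\widehat\kappa=1$ near the origin. Moreover, $\|\kappa\|_{L^1}\le1+\|\kappa_0-\kappa_0*g_s\|_{L^1}\to1$ as $s\to0$. Define
$$
f_h(x)=\int_{\R^d}\kappa(z)f_0(x-\theta hz)\dd z .
$$
Since $\int\kappa=1$, the values of $f_h$ lie in the interval $I'$ obtained by dilating $I$ about its midpoint by the factor $\|\kappa\|_{L^1}$. We fix $s$ so small that $I'\subset(\lambda,\Lambda)$. By Plancherel's theorem, with norms over $\R^d$,
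$$
\|f_h-f_0\|_{L^2}\le C(\theta h)^\beta,\qquad\|f_h-\varphi(0)\|_{H^\beta}\le C,\qquad\|f_h-\varphi(0)\|_{H^\alpha}\le C(\theta h)^{\beta-\alpha}.
$$
Set $F_h=\varphi^{-1}(f_h)$. As $\varphi^{-1}$ is smooth near $I'$, \eqref{eq:moser} gives all the bounds except the last. For $p\in\cP_h$, \eqref{eq:P4} yields
$$
|(f_h-f_0,p)_Q|\le\Lambda\int_{\R^d}|\kappa(z)|\,\|(\mathbf 1_Qp)(\cdot+\theta hz)-\mathbf 1_Qp\|_{L^1(\R^d)}\dd z\le C\theta h^{\frac d2}\|p\|_Q,
$$
which is the last bound.
\end{proof}

\subsection{Prior mass in a negative norm}

The usual argument bounds the prior mass of a $(H^k)^*$ ball around $F_0$ and then applies the link. This requires $\varphi'(F)$ to be a multiplier on $H^k$, which fails in general for $\beta<k$. We work with the coefficient directly.

\begin{lemma}\label{lem:mass}
Let $F_0\in H^\beta\cap L^\infty$. There is a constant $M_0$ such that the set
$$
\cE=\big\{F:\|\varphi(F)-f_0\|_{(H^k)^*}\le M_0\delta,\ \|F\|_{H^r}\le M_0,\ \|F\|_{L^\infty}\le M_0\big\}
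$$
satisfies $\Pi_N(\cE)\ge e^{-Cn}$ for both types of prior. If $\varphi$ is replaced by the identity and the $L^\infty$ constraint is dropped, the same holds for every $F_0\in H^\beta$.
\end{lemma}
\begin{proof}
For type (R), we have $\Pi_N\ge ce^{-h^{-d}}\mu$. So it suffices to bound $\mu(\cE)$ from below. Let $F_h$ be given by Lemma \ref{lem:approx}, with $\theta$ to be chosen. For $Z\in\cZ$, define
$$
\Psi_Z:\cP_h\to\cP_h,\qquad\Psi_Z(p)=\pi_h\big(\varphi(F_h+Z+R_hp)-f_0\big).
$$
This map acts on each cell separately and is $\|\varphi'\|_{L^\infty}$-Lipschitz in $L^2$. Let $n_h=\dim\cP_h\asymp h^{-d}$, let $|\cdot|$ denote the Lebesgue measure on the Euclidean space $(\cP_h,\|\cdot\|)$, and set
$$
\cY_0=\{y\in\cP_h:\|y\|_Q\le h^{\beta+\frac d2}\text{ for all }Q\}.
$$
Note that $\|y\|\le Ch^\beta$ on $\cY_0$.

\medskip\noindent\underline{Step 1}. We solve $\Psi_Z(p)=y$ for $y\in\cY_0$. If $\|p\|_Q\le h^{d/2}$, then by \eqref{eq:P1} the functions $F_h+Z$ and $F_h+Z+R_hp$ are bounded on $Q$ independently of $h$ and $\theta$. Since $\varphi'>0$, we obtain
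\begin{equation}\label{eq:monotone}
(\Psi_Z(p)-\Psi_Z(0),p)_Q\ge c\int_Q\chi_Qp^2\dd x\ge c_0\|p\|_Q^2,
\end{equation}
with $c_0$ independent of $\theta$. By Lemma \ref{lem:approx}, $\|y-\Psi_Z(0)\|_Q\le C(\theta+h^\beta)h^{d/2}$. We now fix $\theta$ so that this is less than $c_0h^{d/2}$ for all small $h$. Then $(\Psi_Z(p)-y,p)_Q>0$ on the sphere $\|p\|_Q=h^{d/2}$. By Brouwer's theorem \cite[Section 9.1]{Evans}, the equation $\Psi_Z(p)=y$ on $Q$ has a solution inside this sphere. By \eqref{eq:monotone}, it satisfies $c_0\|p\|_Q\le\|y-\Psi_Z(0)\|_Q$. We square, sum over the cells and use $\|y\|+\|\Psi_Z(0)\|\le Ch^\beta$ to get, for some constant $C_1$,
\begin{equation}\label{eq:onto}
\cY_0\subset\Psi_Z(\mathcal B)\quad\forall Z\in\cZ,\qquad\mathcal B=\{p\in\cP_h:\|p\|\le C_1h^\beta,\ \max_Q\|p\|_Q\le h^{\frac d2}\}.
\end{equation}

\noindent\underline{Step 2}. We estimate volumes. The set $\cY_0$ is a product of balls of fixed dimension, so $|\cY_0|\ge(ch^{\beta+d/2})^{n_h}$. The volume formula for Euclidean balls gives $|\mathcal B|\le(Ch^\beta n_h^{-1/2})^{n_h}\le(Ch^{\beta+d/2})^{n_h}$.

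By Lemma \ref{lem:entropy}, $\cY_0$ is covered by $e^{Ch^{-d}}$ balls of radius $C_2\delta$ in $(H^k)^*$. One of them meets $\cY_0$ in a set $\cY_1$ with $|\cY_1|\ge e^{-Ch^{-d}}|\cY_0|$. Pick $y_1\in\cY_1$. Since $\cY_0$ is convex and symmetric,
$$
\tfrac12(\cY_1-y_1)\subset\cY:=\{y\in\cY_0:\|y\|_{(H^k)^*}\le C_2\delta\},
$$
and thus $|\cY|\ge e^{-Ch^{-d}}|\mathcal B|$. By \eqref{eq:onto}, the Lipschitz map $\Psi_Z$ sends $\mathcal B_Z=\{p\in\mathcal B:\Psi_Z(p)\in\cY\}$ onto $\cY$. Therefore
\begin{equation}\label{eq:volume}
|\mathcal B_Z|\ge\|\varphi'\|_{L^\infty}^{-n_h}|\cY|\ge e^{-Ch^{-d}}|\mathcal B|,\quad\forall Z\in\cZ.
\end{equation}

\noindent\underline{Step 3}. We pass from volume to Gaussian measure. Let $Z\in\cZ$, $p\in\mathcal B_Z$ and $F=F_h+Z+R_hp$. Then $\|\varphi(F)-f_0\|\le Ch^\beta$, and \eqref{eq:P3} gives
$$
\|\varphi(F)-f_0\|_{(H^k)^*}\le\|\Psi_Z(p)\|_{(H^k)^*}+Ch^k\|\varphi(F)-f_0\|\le C\delta.
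$$
Also $\|F\|_{L^\infty}\le C$ by \eqref{eq:P1}, and $\|F\|_{H^r}\le C+Ch^{\beta-r}\le C$ by \eqref{eq:P2}. Hence $F\in\cE$ for a suitable $M_0$. Put $v_p=F_h+R_hp$. Fubini's theorem, \eqref{eq:volume} and Lemma \ref{lem:sieve} imply
$$
\frac1{|\mathcal B|}\int_{\mathcal B}\mu(\cE-v_p)\dd p\ge e^{-Ch^{-d}}\mu(\cZ)\ge e^{-Cn}.
$$
So $\mu(\cE-v_p)\ge e^{-Cn}$ for some $p\in\mathcal B$. By Lemma \ref{lem:approx} and \eqref{eq:P2}, $\|v_p\|_{H^\alpha}\le Ch^{\beta-\alpha}$, and so $\|v_p\|_\mu^2\le Cn$ by \eqref{eq:rkhs}. By the Cameron--Martin theorem, the measure $\mu(\cdot-v_p)$ has a density with respect to $\mu$ whose $L^2(\mu)$ norm is $e^{\|v_p\|_\mu^2/2}$. The Cauchy--Schwarz inequality now gives
$$
e^{-Cn}\le\mu(\cE-v_p)\le e^{\|v_p\|_\mu^2/2}\mu(\cE)^{\frac12},
$$
which proves the first assertion.

If $\varphi$ is the identity, let $F_h$ be the convolution of an $H^\beta(\R^d)$ extension of $F_0$ with $h^{-d}\kappa_0(\cdot/h)$. It satisfies the $H^r$, $H^\alpha$ and $L^2$ bounds of Lemma \ref{lem:approx}. Now $\Psi_Z$ is affine and \eqref{eq:monotone} holds for all $p$. So $\Psi_Z$ is bijective, and \eqref{eq:onto} holds with $\mathcal B=\{\|p\|\le C_1h^\beta\}$. Steps 2 and 3 are unchanged, apart from omitting the $L^\infty$ bound.
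\end{proof}

\subsection{A nonlinear inverse inequality}

For $\beta<\alpha$, the elements of $\cS$ can be very large. Then $\varphi\circ F$ may have transition layers much thinner than $h$, and no linear inverse inequality applies to it. Monotonicity of the link provides a substitute.

\begin{lemma}\label{lem:inverse}
Let $F_0\in L^\infty$ and $c_{\rm s}^{-1}\varrho^\gamma\le\omega\le c_{\rm s}$. For $F\in L^2$, set
$$
\Delta(F)=h^{-k}\|\omega(f-f_0)\|_{H^{-k}}+\|F-\pi_hF\|+\|F_0-\pi_hF_0\|.
$$
Then $\|\varrho^\gamma(f-f_0)\|\le C\Delta(F)$. If $\gamma=0$ and $\Delta(F)\le ch^{d/2}$, then also $\|F-F_0\|\le C\Delta(F)$. The constants do not depend on $F$.
\end{lemma}
\begin{proof}
Let $p=\pi_hF$, $p_0=\pi_hF_0$, $v=p-p_0$ and $e_h=\varphi(p)-\varphi(p_0)$. Since $\varphi$ is Lipschitz,
\begin{equation}\label{eq:eh}
\|e_h-(f-f_0)\|\le C\Delta(F).
\end{equation}
Define
$$
a_Q=\|v\|_Q,\qquad m_Q=\min\{a_Q,h^{\frac d2}\},\qquad\omega_Q=\sup_Q\varrho^\gamma,\qquad\Sigma^2=\sum_Q\omega_Q^2m_Q^2 .
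$$
On the support of $\chi_Q$ we have $\varrho\ge h/4$, while $\operatorname{diam}Q\le Ch$. Hence $\omega\ge c\,\omega_Q$ on that support.

By \eqref{eq:P1}, $\|p_0\|_{L^\infty}\le C\|F_0\|_{L^\infty}$. Since $\varphi$ is increasing and $\varphi'$ has a positive lower bound on compact sets, on each cell with $a_Q>0$ we have
$$
e_hv\ge\frac{c\,v^2}{\max\{1,|v|\}}\ge c\,\frac{m_Q}{a_Q}v^2 .
$$
The second inequality uses $|v|\le Ch^{-d/2}a_Q$. Define $q\in\cP_h$ by $q=\omega_Q(m_Q/a_Q)v$ on such cells and $q=0$ on the others. Then $\|q\|=\Sigma$, and by \eqref{eq:P1},
$$
(\omega e_h,R_hq)\ge c\sum_{a_Q>0}\omega_Q^2\frac{m_Q^2}{a_Q^2}\int_Q\chi_Qv^2\dd x\ge c\Sigma^2 .
$$
On the other hand, $R_hq\in C_c^\infty(\cO)$, so \eqref{eq:eh} and \eqref{eq:P2} give
$$
(\omega e_h,R_hq)\le\|\omega(f-f_0)\|_{H^{-k}}\|R_hq\|_{H^k}+C\Delta(F)\|R_hq\|\le C\Delta(F)\Sigma .
$$
Thus $\Sigma\le C\Delta(F)$. As $\varphi$ is both Lipschitz and bounded, $\|e_h\|_Q\le Cm_Q$, and so $\|\varrho^\gamma e_h\|\le C\Sigma$. With \eqref{eq:eh}, this proves the first assertion.

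If $\gamma=0$ and $\Delta(F)\le ch^{d/2}$ with $c$ small, then $\omega_Q=1$ and $\Sigma<h^{d/2}$. Hence $m_Q=a_Q$ for all $Q$, and $\|F-F_0\|\le\|v\|+\Delta(F)=\Sigma+\Delta(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We apply Lemma \ref{lem:general} with $\Theta_N=K\cS$.

\medskip\noindent\underline{Step 1}. By \eqref{eq:moser}, $f_0\in H^r$ and $\|\varphi(F)\|_{H^r}\le C$ for $F\in\cE$. Condition \ref{c:local} thus gives $\|\cG(F)-\cG(F_0)\|\le C\delta$ on $\cE$. So (C1) follows from Lemma \ref{lem:mass}, and (C2) from Lemma \ref{lem:sieve}. If $M\ge M_0$, then $\cE\subset\{\|F\|_{H^r}\le M\}$, and hence
\begin{equation}\label{eq:conditioned}
\Pi_{N,M}(\cE)\ge\Pi_N(\cE),\qquad\Pi_{N,M}\le e^{Cn}\Pi_N .
\end{equation}
Thus (C1) and (C2) hold for $\Pi_{N,M}$ as well.

\medskip\noindent\underline{Step 2}. We verify (C3). By Lemma \ref{lem:entropy} with $t=h$, the $H^\alpha$ ball of radius $Kh^{\beta-\alpha}$ is covered by $e^{Ch^{-d}}$ balls of radius $Kh^\beta$ in $L^\infty$. The concentric balls of radius $2Kh^\beta$ cover $K\cS$. By Condition \ref{c:global}, $\cG$ maps each of them into a translate of the $H^k$ ball of radius $CKh^\beta$. By Lemma \ref{lem:entropy} again, each such translate is covered by $e^{Ch^{-d}}$ balls of radius $CKh^{\beta+k}$ in $L^2$. Altogether, $\cG(K\cS)$ is covered by $e^{Ch^{-d}}\le e^{Cn}$ balls of radius $CK\delta$, with $C$ independent of $K$. Hence \eqref{eq:general} holds, which proves (i).

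\medskip\noindent\underline{Step 3}. Let $F$ belong to the event in \eqref{eq:general}. By \eqref{eq:sieve} and \eqref{eq:P2},
$$
\|F-\pi_hF\|\le CKh^\beta+Ch^\alpha Kh^{\beta-\alpha}\le CKh^\beta,\qquad\|F_0-\pi_hF_0\|\le Ch^\beta .
$$
Condition \ref{c:stab} with $f_2=f_0$ gives $h^{-k}\|\omega(f-f_0)\|_{H^{-k}}\le c_{\rm s}mh^\beta$. Thus $\Delta(F)\le C(K+m)h^\beta$. Lemma \ref{lem:inverse} now yields the first rate in (ii). It also yields (iii), since $h^\beta=o(h^{d/2})$ for $\beta>\frac d2$. Finally, $f-f_0$ is bounded and the set $\{\varrho<s\}$ has measure at most $Cs$, so
$$
\|f-f_0\|^2\le s^{-2\gamma}\|\varrho^\gamma(f-f_0)\|^2+Cs,\quad\forall s>0.
$$
The choice $s=h^{2\beta/(2\gamma+1)}$ gives the second rate in (ii). \qed

\subsection{Proofs of Theorem \ref{thm:local} and Corollary \ref{cor:vb}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\Theta_N=K\cS$ in (i), and $\Theta_N=K\cS\cap\{\|F\|_{H^\beta}\le M\}$ in (ii). Then (C1) and (C2) follow from the second part of Lemma \ref{lem:mass}, Lemma \ref{lem:sieve}, \eqref{eq:FJlip} and \eqref{eq:conditioned}. By Lemma \ref{lem:entropy} with $t=n^{-1/d}$, the set $\Theta_N$ is covered by $e^{Cn}$ balls of radius $4K\epsilon$ in $(H^k)^*$ with centers in $\Theta_N$.

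In (ii), the Lipschitz constant on $\Theta_N$ is $L(M)$. Since $\epsilon\le\delta$, (C3) holds. In (i), $\Theta_N$ lies in the $H^\beta$ ball of radius $CKh^{\beta-\alpha}$. Hence (C3) holds provided that $h^{-l(\alpha-\beta)}\epsilon\le\delta$, that is,
$$
Nh^{2\beta+2k}=n\ge h^{-d-\frac{ld(\alpha-\beta)}{\alpha+k}}.
$$
For $h=N^{-b_2/(\beta+k)}\ge h_N^*$ this holds with equality. Lemma \ref{lem:general} gives both rates for $\cG(F)$, and the stability estimate gives the rate for $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vb}]
We follow \cite{RaySzabo,ZhangGao}. For probability measures $q$ and $\pi$ and an event $E$, the data processing inequality gives $q(E)\log(1/\pi(E))\le D_{\rm KL}(q\|\pi)+\log2$. Hence for each fixed $B$, with probability tending to one,
$$
\widehat q(\ell(F)>M_N\epsilon_N)\le\frac{D_{\rm KL}(\widehat q\,\|\,\Pi(\cdot\mid D_N))+\log2}{Bn}.
$$
Since $B$ is arbitrary, the first assertion follows. For $q_N=\Pi(\cdot\mid\cE)$, Bayes' formula and Jensen's inequality give
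$$
E_{F_0}D_{\rm KL}(q_N\|\Pi(\cdot\mid D_N))\le-\log\Pi(\cE)+\frac N{2\sigma^2|\cO|}\int\|\cG(F)-\cG(F_0)\|^2\dd q_N(F)\le Cn,
$$
which proves the second.
\end{proof}

\section{Applications to nonlinear PDE inverse problems}\label{sec:app}

We now treat the three models of \cite[Section 5]{FJ}. For $f_1,f_2\in\cF$, we write $e=f_1-f_2$ and $w=G(f_1)-G(f_2)$.

\subsection{Diffusion coefficient identification}

Let $d\in\{2,3\}$, and let $g\in L^\infty$ have a positive lower bound. Let $G(f)=u_f\in H_0^1$ solve
$$
-\nabla\cdot(f\nabla u)=g\quad\text{in }\cO .
$$

\begin{lemma}\label{lem:darcy}
Conditions \ref{c:local} and \ref{c:global} hold with $k=1$ and any $r>\frac d2$.
\end{lemma}
\begin{proof}
By the De Giorgi--Nash theory \cite[Chapter 8]{GT}, $u_f$ is bounded in a H\"older space uniformly over $\cF$. Subtracting the two weak formulations gives
\begin{equation}\label{eq:darcyweak}
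(f_1\nabla w,\nabla\psi)=-(e\nabla u_{f_2},\nabla\psi),\quad\forall\psi\in H_0^1 .
\end{equation}
The choice $\psi=w$ yields Condition \ref{c:global}. Together with the H\"older bound, it also shows that $G$ is continuous from $L^\infty$ to $C(\overline\cO)$.

Fix $p>d$ with $H^r\subset W^{1,p}$. Let $f\in\cF$ with $\|f\|_{W^{1,p}}\le M$, and let $z\in H_0^1$ solve $-\nabla\cdot(f\nabla z)=v$. Then
\begin{equation}\label{eq:W2q}
\|z\|_{W^{2,q}}\le C(M)\|v\|_{L^q},\qquad q\in\{2,p\}.
\end{equation}
By approximation, it suffices to prove this for smooth $f$. Since $-\Delta z=(v+\nabla f\cdot\nabla z)/f$, the $W^{2,q}$ estimate for the Laplacian gives $\|z\|_{W^{2,q}}\le C\|v\|_{L^q}+CM\|\nabla z\|_{L^{\tilde q}}$, with $\frac1{\tilde q}=\frac1q-\frac1p$. The embedding $W^{2,q}\subset W^{1,\tilde q}$ is compact. So the last term is at most $\frac12\|z\|_{W^{2,q}}+C(M)\|z\|_{H^1}$, and the energy estimate gives \eqref{eq:W2q}.

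Now let $\|f_i\|_{H^r}\le M$, and take $f=f_1$ and $v\in L^2$. Functions in $W^{1,p}$ are multipliers on $H^1$, so \eqref{eq:darcyweak} and \eqref{eq:W2q} yield
$$
|(w,v)|=|(e,\nabla u_{f_2}\cdot\nabla z)|\le C\|e\|_{(H^1)^*}\|u_{f_2}\|_{W^{2,p}}\|z\|_{H^2}\le L(M)\|e\|_{(H^1)^*}\|v\| .
$$
This proves Condition \ref{c:local}.
\end{proof}

We do not have Condition \ref{c:stab} for this model. Instead we use a test function of Bonito et al.\ \cite{Bonito}.

\begin{lemma}\label{lem:darcystab}
Let $f_0\in\cF\cap H^\beta$ with $\beta>\frac d2$. For $f\in\cF\cap H^1$, $e=f-f_0$ and $w=u_f-u_{f_0}$, there holds
\begin{equation}\label{eq:darcystab}
\|e\|^4\le C\|w\|\,\|e\|_{H^1}^3,
\end{equation}
with $C$ independent of $f$. If $\beta\ge2$ and $\|f\|_{H^2}\le M$, then also $\|e\|^2\le C(M)\|w\|\,\|e\|_{H^2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:W2q}, $u=u_{f_0}\in W^{2,p}\subset C^1(\overline\cO)$. The strong maximum principle gives $u>0$ in $\cO$. The Hopf lemma for H\"older coefficients \cite{Sabina} gives $\nabla u\ne0$ on $\partial\cO$. Hence $gu+f_0|\nabla u|^2\ge c$. Let $\bar e=e/f_0$ and $\psi=\bar eu\in H_0^1$. Testing the equation for $u$ with $\bar e^2u$ gives
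$$
(e\nabla u,\nabla\psi)=\tfrac12\big(f_0\nabla u,\nabla(\bar e^2u)\big)+\tfrac12\big(\bar e^2,f_0|\nabla u|^2\big)=\tfrac12\big(\bar e^2,gu+f_0|\nabla u|^2\big)\ge c\|e\|^2 .
$$
By \eqref{eq:darcyweak}, the left side equals $-(f\nabla w,\nabla\psi)$, so $\|e\|^2\le C\|\nabla w\|\,\|e\|_{H^1}$. Testing \eqref{eq:darcyweak} with $w$ gives
$$
\lambda\|\nabla w\|^2\le(w,\nabla\cdot(e\nabla u))\le C\|w\|\,\|e\|_{H^1}.
$$
These two bounds imply \eqref{eq:darcystab}. For the last assertion, recall that $H^2$ is an algebra and that its elements are multipliers on $H^1$. Hence $-(f\nabla w,\nabla\psi)=(w,\nabla\cdot(f\nabla\psi))\le C(M)\|w\|\,\|e\|_{H^2}$.
\end{proof}

\begin{corollary}\label{cor:darcy}
Let $F_0\in H^\beta$ with $\frac d2<\beta\le\alpha$ and $\alpha>d$. For each prior in Corollary \ref{cor:opt}, the posterior contracts at the rate $N^{-\frac{\beta+1}{2\beta+2+d}}$ in $\|u_f-u_{f_0}\|$. Moreover:
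\begin{itemize}
\item[{\rm(i)}] For the fixed prior {\rm(a)}, it contracts at the rate $N^{-\frac{4\beta+4-3d}{16(2\beta+2+d)}}$ in $\|f-f_0\|$.
\item[{\rm(ii)}] If $\alpha>\beta+\frac d2$ and the prior {\rm(b)} is conditioned on a large $H^\beta$ ball, it contracts at the rate $N^{-\frac{\eta(\beta+1)}{2\beta+2+d}}$ in $\|F-F_0\|$. Here $\eta=\frac\beta{\beta+3}$ for $\beta<2$ and $\eta=\frac\beta{\beta+2}$ for $\beta\ge2$.
\end{itemize}
\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{lem:darcy} and Corollary \ref{cor:opt}, with $r$ slightly larger than $\frac d2$.

For (i), by \eqref{eq:general} we may assume that $\|w\|\le Ch^{\beta+1}$ and $F=Z+v\in K\cS$. Since $r>1$ and $\alpha>2$, we have $\|Z\|_{H^1}\le C$ and $\|v\|_{H^2}\le Ch^{-d/2}$. The function $\Xi(t)=\int_0^t\varphi'(s)^2\dd s$ is bounded, because $\varphi'$ is bounded and integrable. Integration by parts and the trace theorem give $|(\nabla\Xi(F),\nabla v)|\le C\|v\|_{H^2}$. Therefore
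$$
\|\nabla f\|^2=(\varphi'(F)\nabla f,\nabla Z)+(\nabla\Xi(F),\nabla v)\le C\|\nabla f\|+Ch^{-\frac d2}.
$$
So $\|e\|_{H^1}\le Ch^{-d/4}$, and \eqref{eq:darcystab} gives $\|e\|^4\le Ch^{\beta+1-3d/4}$.

For (ii), apply Theorem \ref{thm:main}(i) to $\Pi_{N,M}$ with $r=\beta$. On the ball, $F$ is uniformly bounded, so $\|e\|_{H^\beta}\le C$ and $\|F-F_0\|\le C\|e\|$. Inserting the interpolation bounds $\|e\|_{H^j}\le C\|e\|^{1-j/\beta}$, $j\le\beta$, into Lemma \ref{lem:darcystab} gives $\|e\|\le C\|w\|^\eta$.
\end{proof}

\begin{remark}
For $d=2$ and $\beta=1+\varepsilon$, the exponent for $u_f$ in \cite{FJ} is $\frac{2+3\varepsilon}{8(2+\varepsilon)}$, whereas Corollary \ref{cor:darcy} gives $\frac{2+\varepsilon}{6+2\varepsilon}$. The exponent $\frac{\beta+1}{2\beta+2+d}$ was shown to be minimax for smoother data in \cite{NvdGW}. As $\varepsilon\to0$, the exponent for the parameter in \cite{FJ} tends to $0$, while those in (i) and (ii) tend to $\frac1{48}$ and $\frac1{12}$. We do not claim that the rates in (i) and (ii) are optimal.
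\end{remark}

\subsection{Inverse potential problem}

Let $d\le3$, $0\le g\in L^2$ and $g_{\rm b}\in H^{3/2}(\partial\cO)$. Let $G(f)=v_f$ solve
\begin{equation}\label{eq:potential}
-\Delta v+fv=g\quad\text{in }\cO,\qquad v=g_{\rm b}\quad\text{on }\partial\cO .
\end{equation}
We consider two cases. In the first, $g_{\rm b}$ has a positive lower bound, and we set $\gamma=0$. In the second, which is that of \cite{FJ}, $g_{\rm b}=0$ and $g\not\equiv0$, and we set $\gamma=1$.

Let $\cX=H^2\cap H_0^1$ and $A_f=-\Delta+f:\cX\to L^2$. By elliptic regularity and duality, uniformly over $f\in\cF$,
\begin{equation}\label{eq:Af}
\|A_f\psi\|\asymp\|\psi\|_{H^2},\qquad\|A_f^{-1}u\|\asymp\|u\|_{\cX^*},\qquad\|u\|_{H^{-2}}\le\|u\|_{\cX^*}\le\|u\|_{(H^2)^*},
\end{equation}
for $\psi\in\cX$ and $u\in L^2$. Since $H^2$ is an algebra contained in $L^\infty$, we also have
\begin{equation}\label{eq:mult}
\|yu\|_V\le C\|y\|_{H^2}\|u\|_V,\qquad V\in\{L^2,\cX^*\}.
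\end{equation}

\begin{lemma}\label{lem:potential}
Conditions \ref{c:local}, \ref{c:global} and \ref{c:stab} hold with $k=2$, $r=0$ and the above $\gamma$.
\end{lemma}
\begin{proof}
Elliptic regularity gives $\|v_f\|_{L^\infty}\le C\|v_f\|_{H^2}\le C$ on $\cF$. Since $A_{f_1}w=-ev_{f_2}$, \eqref{eq:Af} and \eqref{eq:mult} imply
$$
\|w\|_{H^2}\le C\|e\|,\qquad c\|v_{f_2}e\|_{H^{-2}}\le\|w\|\le C\|e\|_{(H^2)^*}.
$$
It remains to show that $\omega=v_{f_2}$ satisfies $\omega\ge c\varrho^\gamma$. By the comparison principle, $v_{f_2}\ge\underline v$, where $-\Delta\underline v+\Lambda\underline v=\min\{g,1\}$ in $\cO$ and $\underline v=\inf g_{\rm b}$ on $\partial\cO$. The function $\underline v$ lies in $W^{2,p}$ for all $p<\infty$. In the first case, it is positive on $\overline\cO$ by the strong maximum principle. In the second, the strong maximum principle and the Hopf lemma give $\underline v\ge c\varrho$.
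\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:lower} now give the following result.

\begin{corollary}\label{cor:potential}
Let $F_0\in H^\beta\cap L^\infty$ with $0<\beta\le\alpha$. For each prior in Corollary \ref{cor:opt}, the posterior contracts at the rate $N^{-\frac{\beta+2}{2\beta+4+d}}$ in $\|v_f-v_{f_0}\|$ and at the rate $N^{-\frac\beta{2\beta+4+d}}$ in $\|\varrho^\gamma(f-f_0)\|$. Both rates are minimax optimal.
\end{corollary}

\begin{remark}
For $\beta=1$ and $g_{\rm b}=0$, the analysis in \cite{FJ} uses $k=1$ and a conditioned prior. It gives the exponents $0.15$ for the solution and $0.0075$ for the parameter. Corollary \ref{cor:potential} gives $\frac3{6+d}$ for the solution and $\frac1{6+d}$ for $f$ on compact subsets, and Theorem \ref{thm:main}(ii) gives $\frac1{3(6+d)}$ for $f$ on all of $\cO$. Potentials that jump across a smooth interface are covered for every $\beta<\frac12$.
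\end{remark}

\subsection{Inverse potential problem in subdiffusion}

Let $d\le3$ and $0<\zeta<1$, and let $g$ and $g_{\rm b}$ be as in the first case above. Let $u_{\rm in}\in H^2$ with $u_{\rm in}=g_{\rm b}$ on $\partial\cO$. With $\partial_t^\zeta$ the Caputo derivative, let $u_f$ solve
$$
\partial_t^\zeta u-\Delta u+fu=g\ \text{ in }\cO\times(0,T],\qquad u=g_{\rm b}\ \text{ on }\partial\cO\times(0,T],\qquad u(0)=u_{\rm in},
$$
and set $G(f)=u_f(T)$. In terms of Mittag--Leffler functions, the solution operators are $S_f(t)=E_{\zeta,1}(-t^\zeta A_f)$ and $E_f(t)=t^{\zeta-1}E_{\zeta,\zeta}(-t^\zeta A_f)$. They satisfy $S_f'(t)=-A_fE_f(t)$, and for $x\ge0$ there hold $|E_{\zeta,1}(-x)|\le C(1+x)^{-1}$ and $|E_{\zeta,\zeta}(-x)|\le C(1+x)^{-2}$; see \cite[Chapters 3 and 6]{Jin}. Put $\vartheta(t)=(1+t^\zeta)^{-1}$. By the spectral theorem and \eqref{eq:Af}, uniformly over $f\in\cF$,
\begin{equation}\label{eq:ML}
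\|S_f(t)\|_{V\to V}+t\|A_fE_f(t)\|_{V\to V}\le C\vartheta(t),\qquad V\in\{\cX,L^2,\cX^*\}.
\end{equation}

\begin{lemma}\label{lem:subdiff}
Conditions \ref{c:local} and \ref{c:global} hold with $k=2$ and $r=0$ for every $T>0$. There is $T_0$ such that Condition \ref{c:stab} holds with $\gamma=0$ for all $T\ge T_0$.
\end{lemma}
\begin{proof}
All constants in this proof are independent of $T$. Let $v=v_{f_2}$ solve \eqref{eq:potential}. Then $u_{f_2}(t)=v+y(t)$ with $y(t)=S_{f_2}(t)(u_{\rm in}-v)$. By \eqref{eq:ML}, $\|y(t)\|_{H^2}+t\|y'(t)\|_{H^2}\le C\vartheta(t)$. In particular, $G$ is uniformly bounded in $H^2$. Splitting the integral at $T/2$, we obtain
\begin{equation}\label{eq:dini}
\int_0^T\frac{\|y(s)-y(T)\|_{H^2}}{T-s}\dd s\le\frac CT\int_0^{T/2}\vartheta(s)\dd s+C\vartheta(T)\le C\vartheta(T).
\end{equation}
Duhamel's formula gives $w=-\int_0^TE_{f_1}(T-s)[e\,u_{f_2}(s)]\dd s$. Since $\int_0^TE_{f_1}(t)\dd t=A_{f_1}^{-1}(I-S_{f_1}(T))$, it follows that
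$$
A_{f_1}w+ev=S_{f_1}(T)[ev]-(I-S_{f_1}(T))[e\,y(T)]-\int_0^TA_{f_1}E_{f_1}(T-s)\big[e(y(s)-y(T))\big]\dd s .
$$
By \eqref{eq:mult}, \eqref{eq:ML} and \eqref{eq:dini}, we deduce
\begin{equation}\label{eq:subkey}
\|A_{f_1}w+ev\|_V\le C\vartheta(T)\|e\|_V,\qquad V\in\{L^2,\cX^*\}.
\end{equation}
The case $V=L^2$ gives $\|w\|_{H^2}\le C\|e\|$, and the case $V=\cX^*$ gives $\|w\|\le C\|e\|_{(H^2)^*}$. This proves Conditions \ref{c:local} and \ref{c:global}.

The proof of Lemma \ref{lem:potential} shows that $v\ge c$. Hence $\|1/v\|_{H^2}\le C$, and $\|ev\|_{\cX^*}\ge c\|e\|_{\cX^*}$ by \eqref{eq:mult}. Once $\vartheta(T)$ is small enough, \eqref{eq:subkey} yields $\|e\|_{H^{-2}}\le\|e\|_{\cX^*}\le C\|A_{f_1}w\|_{\cX^*}\le C\|w\|$. This is Condition \ref{c:stab} with $\omega=1$.
\end{proof}

\begin{corollary}\label{cor:subdiff}
Let $T\ge T_0$ and $F_0\in H^\beta\cap L^\infty$ with $0<\beta\le\alpha$. For each prior in Corollary \ref{cor:opt}, the posterior contracts at the rate $N^{-\frac{\beta+2}{2\beta+4+d}}$ in $\|u_f(T)-u_{f_0}(T)\|$ and at the rate $N^{-\frac\beta{2\beta+4+d}}$ in $\|f-f_0\|$. Both rates are minimax optimal.
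\end{corollary}

\begin{remark}
For $\beta=1$, the exponents are $\frac3{6+d}$ and $\frac1{6+d}$. Those in \cite{FJ}, where $T$ is also assumed large, are $0.15$ and nearly $0.05$. Rates that are optimal up to logarithmic factors were obtained in \cite{ZJM} for $d=1$ and compactly supported parameters of integer regularity $\beta>\frac52$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Let $h=h_N^*$ and $\psi=\partial_1^{\nu+1}\chi$. Then $\psi\ne0$, and $\psi$ is orthogonal to all polynomials of degree at most $\nu$. For a small $a>0$ and $\xi_Q\in\{0,1\}$, set
$$
f_\xi(x)=\varphi(0)+ah^\beta\sum_{Q\subset\mathcal K}\xi_Q\,\psi\big(\tfrac{x-x_Q}h\big),\qquad F_\xi=\varphi^{-1}(f_\xi).
$$
As in \eqref{eq:P2}, every difference $e=f_\xi-f_{\xi'}$ satisfies $\|e\|_{H^s}\le Ch^{-s}\|e\|$ for $0\le s\le\nu$. With \eqref{eq:moser}, this gives $\|F_\xi\|_{H^\beta}+\|F_\xi\|_{L^\infty}\le Ca\le R$. Since $\pi_he=0$, \eqref{eq:P3} and Condition \ref{c:local} yield
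$$
D_{\rm KL}(P_{F_\xi}^N\|P_{F_{\xi'}}^N)\le CN\|e\|_{(H^k)^*}^2\le Ca^2Nh^{2\beta+2k}=Ca^2h^{-d}.
$$
By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsybakov}, there are at least $e^{ch^{-d}}$ vectors $\xi$ whose pairwise differences satisfy $\|e\|_{L^2(\mathcal K)}\ge cah^\beta$. For these pairs, Condition \ref{c:stab} and the bound $\omega\ge c$ on $\mathcal K$ give
$$
\|G(f_\xi)-G(f_{\xi'})\|\ge c\,\frac{(\omega e,e)}{\|e\|_{H^k}}\ge ch^k\|e\|\ge cah^{\beta+k}.
$$
For small $a$, the divergences are at most $\frac1{16}$ times the logarithm of the number of hypotheses. By \cite[Theorem 2.5]{Tsybakov}, every estimator then errs by at least half the separation, under some hypothesis, with probability bounded away from zero. This proves both assertions. \qed

\end{document}
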